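\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\gyr}{\mathfrak a}
\newcommand{\rg}{\mathfrak a^{\mathrm R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\D}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\tV}{\widetilde V}
\newcommand{\Fl}{F_{\mathrm{loop}}}
\newcommand{\Ft}{F_{\mathrm{tree}}}
\newcommand{\dq}{\frac{d^4q}{(2\pi)^4}}
\DeclareMathOperator{\tr}{tr}

\title{The $g-2$ in the neutral Electroweak model with cutoff: uniform bounds, dressed boson mass and the Jackiw--Weinberg formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At lowest order, the contribution of a neutral boson of mass $M$ to the anomalous gyromagnetic factor of a fermion of mass $m$ is given by the Jackiw--Weinberg formula. Mastropietro and Bianchessi estimated the truncation error in a model with coupling $\lambda$ and momentum cutoff $\Lambda$. Their smallness condition and their higher order remainder contain powers of $\log(M/m)$ and $\log(\Lambda/M)$. We remove these logarithms, assuming only that $\lambda\Lambda/M$ is below a fixed constant, and we sum the dominant corrections to all orders. The gyromagnetic factor equals its one-loop value with $M^2$ replaced by $M^2-\mathrm{const}\,\lambda^2\Lambda^2$. The cutoff and the higher orders give a relative error $O(M^2/\Lambda^2+\lambda^2\log(\Lambda/M))$, uniformly in $m$. In particular the formula with the bare mass fails when $\lambda\Lambda/M$ is a small fixed number, so it does not extend to exponentially large cutoffs. The proof combines convergent fermionic expansions with a flow equation.
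\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The anomalous gyromagnetic factor}

The quantity $\gyr=(g-2)/2$ measures how far the magnetic moment of a lepton is from its Dirac value. It is predicted by keeping the first terms of a series in the couplings. The first electromagnetic term is due to Schwinger \cite{Sch}, and the first weak term to Jackiw and Weinberg \cite{JW}. For a fermion of mass $m$ with vector and axial couplings $\lambda$ and $\lambda\kappa$ to a neutral boson of mass $M\gg m$, the latter is
\begin{equation}\label{JW}
\bar\gyr=\frac{m^2}{M^2}\,\frac{\lambda^2}{4\pi^2}\,\frac{1-5\kappa^2}{3}.
\end{equation}
Without a cutoff the series is not expected to converge, and it gives no control of the truncation error. One can instead keep a cutoff $\Lambda$, define a regularized factor $\rg$ by a functional integral, and compare it with \eqref{JW}.

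This approach was initiated by Mastropietro \cite{Ma}. The strongest result we know of is due to Mastropietro and Bianchessi \cite[Theorem 1]{MB}. It states that, if $M>10m$ and
\begin{equation}\label{oldhyp}
\lambda^2\le C_0^{-1}(M^2/\Lambda^2)\log^{-2}(M/m)\log^{-2}(\Lambda/M),
\end{equation}
then $\rg=\bar\gyr(1+R_\lambda)$ with
\begin{equation}\label{old}
|R_\lambda|\le C_1\frac{m^2}{M^2}+C_2\frac{M^2}{\Lambda^2}+C_3\frac{\lambda^2\Lambda^2}{M^2}\log^4\frac Mm\,\log^4\frac\Lambda M .
\end{equation}
Here we show that the logarithms in \eqref{oldhyp} and \eqref{old} can be dropped, and that $\lambda^2\Lambda^2/M^2$ is then the true size of the higher orders. We also compute their dominant part, which is a shift of the boson mass.

\subsection{The regularized model}

The model is that of \cite{MB}. Spacetime is a Euclidean four-torus of side $L$. Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$, and put $\chi_\sigma(k)=\chi(k/\sigma)$. Let $\gamma^0,\dots,\gamma^3$ be the Euclidean Dirac matrices and set
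\[
P_\pm=(1\pm\gamma^5)/2,\qquad j_{s,\nu}=\psi^+\gamma^\nu P_s\psi^-\quad(s=\pm).
\]
The Grassmann field $\psi^\pm$ and the real field $\mathcal Z_\nu$ are Gaussian, with covariances $g$ and $\delta_{\nu\nu'}v$, where
\[
\hat g(k)=\chi_\Lambda(k)\Big[\sum_s(iZ_s\slashed k+m_s)P_s\Big]^{-1},\qquad
\hat v(k)=\frac{\chi_\Lambda(k)}{k^2+M^2}.
\]
In an external field $J$, expectations are taken with the normalized weight
\[
\exp\sum_s\int d^4x\,(i\lambda_s\mathcal Z_\nu+Z^J_sJ_\nu)\,j_{s,\nu}.
\]
The couplings are real, with $2\lambda=\lambda_++\lambda_-$ and $2\lambda\kappa=\lambda_--\lambda_+$. The bare constants $Z_s,m_s,Z_s^J$ are to be chosen.

Let $\hat S(k)$ be the Fourier transform of $\langle\psi^-\psi^+\rangle$ at $J=0$, and $\hat{\mathfrak I}^\nu(p',p)$ that of its derivative in $J_\nu$. The amputated vertex is $\hat\Gamma^\nu(p',p)=\hat S(p')^{-1}\hat{\mathfrak I}^\nu(p',p)\hat S(p)^{-1}$. We use the parameters
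\[
\alpha=\lambda_+^2+\lambda_-^2=2\lambda^2(1+\kappa^2),\qquad
\eps=\frac{\alpha\Lambda^2}{M^2},\qquad \ell=\log_2\frac\Lambda M,
\]
\begin{equation}\label{Mstar}
t=b_\chi\eps,\qquad b_\chi=\int\frac{d^4k}{(2\pi)^4}\frac{\chi(k)^2}{k^2},\qquad M_*^2=(1-t)M^2 .
\end{equation}

\subsection{The regularized gyromagnetic factor}

Let $p_z=(z,0,0,0)$ and let $a,b,c$ be spatial indices. Following \cite[Section 1.3 and Appendix A]{MB}, we define for $L=\infty$
\[
\mathcal A(z)=\frac{z\,\epsilon_{abc}\tr[\gamma^5(1+\gamma^0)(\partial_{p'}-\partial_p)^a\hat\Gamma^b\gamma^c]+2\tr[\gamma^a\hat\Gamma^a]}{6\tr[(1+\gamma^0)\hat\Gamma^0]}\bigg|_{p'=p=p_z}-1,
\]
\[
\rg=\sum_{j=0}^K\frac{(im)^j}{j!}\mathcal A^{(j)}(0).
\]
The orientation is fixed by $\epsilon_{abc}\tr[\gamma^5\gamma^0\gamma^a\gamma^b\gamma^c]=24$, which is the one that gives the one-loop formulas of \cite{MB}. That paper takes $K=4$. The full one-loop value is
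\begin{equation}\label{a1}
\gyr_1(m,M)=\frac{\lambda^2m^2}{4\pi^2}\int_0^1dx\,\frac{x(1-x)\,[x+\kappa^2(x-4)]}{(1-x)M^2+x^2m^2}.
\end{equation}

\begin{theorem}\label{main}
Let $K\ge2$. There are $\eps_0,C>0$, depending only on $K$ and $\chi$, with the following property. If $0<10m\le M$, $\Lambda\ge2M$ and $0<\eps\le\eps_0$, one can choose real $Z_s,m_s,Z_s^J$ so that $\hat S$ and $\hat{\mathfrak I}$ have a limit as $L\to\infty$. The limit satisfies, for $|k|,|p|,|p'|\le m$,
\begin{equation}\label{cond}
|(i\slashed k+m)\hat S(k)-1|\le C\Big(\frac m\Lambda\Big)^{3/2},\qquad
|\hat\Gamma^\nu(p',p)-\gamma^\nu|\le C\Big(\frac m\Lambda\Big)^{3/2}+C\eps\frac{|p'-p|^2}{M^2},
\end{equation}
and
\begin{equation}\label{mainbound}
\big|\rg-\gyr_1(m,M_*)\big|\le C\alpha\frac{m^2}{M^2}\Big[\frac{M^2}{\Lambda^2}+\alpha\log\frac\Lambda M+\Big(\frac mM\Big)^{K-1}\Big].
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
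If in addition $K\ge3$ and $5\kappa^2\ne1$, then $\rg=\bar\gyr(1+R_\lambda)$ with
\begin{equation}\label{new}
\Big|R_\lambda-\frac t{1-t}\Big|\le C_\kappa\Big[\frac{m^2}{M^2}\log\frac Mm+\frac{M^2}{\Lambda^2}+\lambda^2\log\frac\Lambda M\Big],
\end{equation}
where $C_\kappa$ depends only on $\kappa,K,\chi$.
\end{corollary}

The condition $\eps\le\eps_0$ replaces \eqref{oldhyp} and does not involve $m$. The last term of \eqref{old} becomes $C\lambda^2\Lambda^2/M^2$, and this is sharp. Indeed, as $m/M\to0$ and $M/\Lambda\to0$ with $\eps\le\eps_0$, we have $R_\lambda\to0$ \emph{if and only if} $\lambda\Lambda/M\to0$.

The use of $M_*$ also improves the attainable accuracy. The right side of \eqref{old} is at least a constant times $|\lambda|$, whatever the cutoff. With $\eps=\eps_0$, the first two terms in the bracket of \eqref{mainbound} are $O(\lambda^2\log|\lambda|^{-1})$.

The logarithm in the first term of \eqref{new} is already present at one loop, unless $3\kappa^2=1$; see \eqref{a1exp}. It is missing from the first term of \eqref{old}, which should be read with this factor. It does not occur in \eqref{mainbound}.

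\subsection{Sketch of the proof}

Above the boson mass we integrate fermions and bosons with a common infrared cutoff. A fermionic expansion, in the style of \cite{Les,GM,GMR}, gives rough bounds on all kernels of the effective potential. No localization is needed at this stage, since a Schwinger--Dyson identity and the decay of the boson propagator control the self-energy. Such a use of the boson propagator goes back to \cite{Les}; see also \cite{FMR}.

We then absorb the zero-momentum vacuum polarization into the boson propagator. That a momentum cutoff makes it of order $\Lambda^2$ is classical \cite[Section 7.5]{PS}. Inserting the rough bounds repeatedly into Polchinski's equation \cite{Pol}, with the norms of \cite{KKS}, upgrades them to the bounds suggested by perturbation theory. For an earlier passage from a priori inequalities to asymptotic expansions see \cite{BF}, and for a construction based on the fermionic flow equation see \cite{Du}.

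Below the boson mass the interaction is irrelevant. As in \cite{Ma,MB}, symmetries give a gain of two powers of the scale. The terms nonlinear in the interaction are then summable. The linear ones could still produce $\log(M/m)$, through a contact four-fermion vertex, but chiral symmetry makes this contribution vanish. This last step is a version of a known one-loop selection rule for dipole operators \cite{EEP,CS}.

\subsection{Open problems and remarks}

In \cite[Section 1.5]{MB} the authors discuss replacing \eqref{oldhyp} by the smallness of $\lambda\log(\Lambda/M)\log(M/m)$. They do not expect this to be possible in the chiral model, because of anomalies. Corollary \ref{cor} shows that such a condition does not imply \eqref{JW}. Take $\eps=\eps_0$, $m/M=\lambda$ and $\lambda\to0$: the product tends to zero, while $R_\lambda\to t/(1-t)>0$. The obstruction is also present for $\kappa=0$. So with a momentum cutoff the boson mass has to be renormalized even in the vector model.

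We expect \eqref{mainbound} to hold for each fixed $t<1$, but we prove it only for small $t$. Larger $t$, and exponentially large cutoffs with a boson mass counterterm, seem to require a large field analysis and remain open. We have not computed the coefficient of $\alpha\log(\Lambda/M)$.

The last term in \eqref{cond} comes from the mixing of $J$ with the boson and does not affect $\rg$. It can be put in the form of the renormalization conditions of \cite{MB} with a constant depending on $\Lambda/M$. No estimate of \cite{MB} is used below.

Section \ref{s2} sets up the Renormalization Group, Section \ref{s3} bounds the effective potentials, and Section \ref{s4} evaluates $\rg$. Constants $C$ depend on $K$ and $\chi$ and, in estimates of a single kernel, on its number of legs. Since $\Lambda/M\le\alpha^{-1/2}$, every fixed power of $\ell$ is at most $C\alpha^{-1/8}$.

\section{Renormalization Group analysis}\label{s2}

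\subsection{Single scale integration}

We work on $\mathbb R^4$ and return to the torus in Section \ref{vol}. Let $B=(B_{s,\nu})$ be an external field and put $(B,j)=\sum_s\int B_{s,\nu}j_{s,\nu}$. After integrating out $\mathcal Z$, the interaction is
\[
(B,j)+\tfrac12(j,wj),\qquad w_{ss'}=-\lambda_s\lambda_{s'}v,\qquad B_s=Z^J_sJ .
\]
A potential is a sum $V=\sum V^{f,n}$, where $V^{f,n}$ has degree $f/2$ in each of $\psi^\pm$ and degree $n$ in $B$. Constants are dropped. We use the same symbol for the kernel of $V^{f,n}$, a translation invariant measure, and assign it the dimension
\[
d=4-3f/2-n .
\]
Its norm $\|V^{f,n}\|_\sigma$ is the integral of $|V^{f,n}|(1+\sigma\,\mathrm{diam})^r$ over all points but one, summed over the indices. Here $\mathrm{diam}$ is the diameter of the set of points. We take $r=K+50$, and $r=K+4$ from Section \ref{IR} on. Put
\[
\|V\|_{\sigma,\rho,\beta}=\sum_{f,n}\rho^f\beta^n\|V^{f,n}\|_\sigma .
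\]
Let $\cE_g$ and $\cE^T_g$ be the simple and truncated expectations over a fluctuation field $\psi'$ of covariance $g$, applied to functions of $\psi+\psi'$. Thus $\log\cE_ge^V=\sum_{q\ge1}\cE_g^T(V;\dots;V)/q!$.

\begin{lemma}\label{step}
Suppose $\int|\hat g(k)|\,d^4k/(2\pi)^4\le G^2$. Then $\|\cE_gV\|_{\sigma,\rho,\beta}\le\|V\|_{\sigma,\rho+G,\beta}$ and, for $q\ge2$ and $y>0$,
\[
\frac1{q!}\|\cE^T_g(V_1;\dots;V_q)\|_{\sigma,\rho,\beta}\le\Big(\frac{\|g\|_\sigma}{y^2}\Big)^{q-1}\prod_{i=1}^q\|V_i\|_{\sigma,\rho+G+2y,\beta}.
\]
Terms with $f=0$ can be omitted from the $V_i$.
\end{lemma}

\begin{proof}
We use the Brydges--Battle--Federbush formula \cite{Les}, \cite[Appendix A3]{GM}. For monomials $\Psi_i$ it reads
\begin{equation}\label{BBF}
\cE^T_g(\Psi_1;\dots;\Psi_q)=\sum_T\pm\prod_{e\in T}g_e\int\pi_T(d\mathbf t)\,\det\big[t_{ii'}\,g(x-x')\big].
\end{equation}
Here $T$ runs over the sets of $q-1$ contractions forming a tree on $\{1,\dots,q\}$, and $\pi_T$ is a probability measure. The determinant is indexed by the remaining fields, and $t_{ii'}$ is the scalar product of unit vectors attached to the monomials containing $x$ and $x'$.

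By the Gram--Hadamard inequality each field in a determinant costs at most $G$. A field left external costs $\rho$. This proves the first bound.

The weight is submultiplicative along a tree, so each tree line costs $\|g\|_\sigma$. There are $(q-2)!/\prod(e_i-1)!$ trees with coordination numbers $e_i$. The fields of the $i$-th monomial used by the tree can be chosen in at most $f_i!/(f_i-e_i)!$ ways. Now insert $1=y^{-2(q-1)}\prod y^{e_i}$ and use, with $x=\rho+G$,
\[
\sum_{e\ge1}\frac{f!\,y^ex^{f-e}}{(f-e)!\,(e-1)!}=fy(x+y)^{f-1}\le(x+2y)^f .\qedhere
\]
\end{proof}

\subsection{Symmetries and localization}

Write $Z_s=1+\zeta_s$ and $m_s=(1+\zeta_s')\mu$, where $\mu$ is a complex variable that is set equal to $m$ at the end. The real parameters $\zeta$ satisfy $|\zeta|\le\zeta_0$, a small constant. Put
\[
\D_0=\sum_s(iZ_s\slashed k+m_s)P_s,\qquad \D=i\slashed k+\mu .
\]
Kernels at scale $\sigma$ will be analytic for $|\mu|\le\sigma/4$, and $\|\cdot\|_\sigma$ includes the supremum over this disc. The interaction and all our covariances have the following symmetries, which are therefore inherited by all potentials.
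\begin{enumerate}
\item[(S1)] Covariance under $\mathrm{Spin}(4)$. In particular $V^{0,1}=0$.
\item[(S2)] Invariance under $x\to-x$, $\mu\to-\mu$, $B\to-B$, $\psi^\pm\to i\psi^\pm$. In Fourier space, $\hat V^{f,n}(-\underline p;-\mu)=(-1)^d\,\hat V^{f,n}(\underline p;\mu)$.
\item[(S3)] At $\mu=0$, invariance under $\psi^-\to e^{i\phi\gamma^5}\psi^-$, $\psi^+\to\psi^+e^{i\phi\gamma^5}$.
\end{enumerate}
We call such potentials \emph{symmetric}.

Let $\cL F$ be the Taylor polynomial of $\hat F$ at the origin, of total degree at most $d$ in the momenta and $\mu$. By (S1) and (S2), $\cL F^{2,0}$ is a combination of $i\slashed kP_s$ and $\mu P_s$, and $\cL F^{2,1}$ is a combination of $\gamma^\nu P_sB_{s',\nu}$. The coefficients will be real. Indeed, for real $\mu$ the position space propagators lie in the real algebra generated by the $\gamma^\nu$, on which the trace is real.

We also need a norm in momentum space. With $\partial^i$ any momentum derivative of order $i$, let
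\[
|F|_\sigma=\max_{i\le r}\ \sup\ \sigma^{i-d}\,|\partial^i\hat F(\underline p;\mu)| .
\]
The supremum is over $|\mu|\le\sigma/4$ and over momenta obeying momentum conservation, each of length at most $4\sigma$. Clearly $|F|_\sigma\le C\sigma^{-d}\|F\|_\sigma$. Finally, $S_\sigma$ multiplies $\hat F$ by $\chi_{2\sigma}$ on each fermionic leg. It has no effect on fields with momenta at most $2\sigma$.

\begin{lemma}\label{loc}
Let $F$ be symmetric, with $d\ge0$, and let $\sigma\le\tau$. Then
\[
|(1-\cL)F|_\sigma\le C(\sigma/\tau)^2|F|_\tau .
\]
If $f=2$, then also $\|S_\sigma(1-\cL)F\|_\sigma\le C(\sigma/\tau)^{d+2}\|F\|_\tau$.
\end{lemma}

\begin{proof}
By (S2) the Taylor terms of degree $d+1$ vanish, so $(1-\cL)F$ is a remainder of order $d+2$. Taylor's formula and Cauchy's estimate in $\mu$ give the first bound.

For the second, write $S_\sigma F=\int\varphi_\sigma(\cdot-y)F(dy)$. Here $y$ stands for the relative coordinates and $\varphi_\sigma$ is a rescaled Schwartz function. For $i\le r$, the Taylor remainder of order $i$ of $\varphi_\sigma(\cdot-y)$ in $y$ has weighted $L^1$ norm at most
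\[
C(\sigma|y|)^i(1+\sigma|y|)^{r-i}\le C(\sigma/\tau)^i(1+\tau|y|)^r .
\]
Apply this with $i=d+2-j$ to the coefficient of $\mu^j$ in $F$, for $j\le d+1$, and with $i=0$ to the remainder in $\mu$. Each power of $\mu$ gives a factor $C\sigma/\tau$ by Cauchy's estimate.
\end{proof}

\subsection{The flow equation above the boson mass}

Let $\vartheta$ be smooth, with $0\le\vartheta\le1$, $\vartheta(1)=0$ and $\vartheta=1$ on $[2,\infty)$. For $M\le\sigma\le\Lambda$ put
\[
\hat g_\sigma=(\chi_\Lambda-\chi_\sigma)\D_0^{-1},\qquad
\hat w_{\sigma,ss'}=-\frac{\lambda_s\lambda_{s'}\,c_\sigma(k)}{k^2+M^2},\qquad
c_\sigma=\chi_\Lambda-\vartheta(\sigma/M)\chi_\sigma ,
\]
\[
V_\sigma=\log\cE_{g_\sigma}\exp\big[(B,j)+\tfrac12(j,w_\sigma j)\big].
\]
Thus $V_\Lambda=(B,j)$ and $w_M=w$. Each kernel of $V_\sigma$ is a power series in $w_\sigma$, whose coefficients are finite sums of connected Feynman graphs. Differentiating the lines gives Polchinski's equation
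\begin{equation}\label{flow}
-\sigma\partial_\sigma V_\sigma^{f,n}=\Fl^{f,n}+\Ft^{f,n}.
\end{equation}
The loop term joins two legs of one kernel, and the tree term joins legs of two kernels. The joining line is $-\sigma\partial_\sigma g_\sigma$ for fermionic legs and $-\sigma\partial_\sigma w_\sigma$ for $B$ legs. In particular the bosonic part of $\partial_\sigma V$ is
\begin{equation}\label{bos}
\tfrac12\mathrm{Tr}\big[(\partial_\sigma w_\sigma)\,V_{BB}\big]+\tfrac12\big(V_B,(\partial_\sigma w_\sigma)V_B\big),
\end{equation}
where subscripts denote derivatives in $B$.

\section{Bounds on the effective potentials}\label{s3}

\subsection{A priori bounds}

\begin{proposition}\label{apriori}
For $\eps$ small, the series defining the kernels of $V_\sigma$ converge, and
\begin{gather*}
\sigma^{-d}\|V_\sigma^{f,n}\|_\sigma\le\alpha^{(f-2)/4-n/8}\qquad(f+n\ge3),\\
\sigma^{-1}\|V_\sigma^{2,0}\|_\sigma\le C\alpha^{1/4},\qquad
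\alpha\sigma^{-2}\|V_\sigma^{0,2}\|_\sigma\le C\eps^{1/4}.
\end{gather*}
\end{proposition}

\begin{proof}
The estimates below also hold if $w_\sigma$ is multiplied by a complex number of modulus at most $2$, and they produce analytic functions of that number. Hence the series converge. Moreover, identities valid graph by graph, such as \eqref{flow} in integral form, hold for their sums.

Fix $\sigma$. We keep $w_\sigma$ and the weight of $\|\cdot\|_\sigma$ fixed, and lower only the fermionic cutoff. Let $W_\tau$ be defined as $V_\sigma$, with $g_\tau$ in place of $g_\sigma$. Here $\tau=2^i\sigma$, starting from the value in $[\Lambda,2\Lambda)$, for which we set $g_\tau=0$.

The slice $g_{\tau/2}-g_\tau$ has $G^2\le C\tau^3$ and norm at most $C/\tau$. Dyadic decomposition and the Hausdorff--Young inequality give
\begin{equation}\label{Lp}
\|w_\sigma\|_\sigma\le C\alpha\sigma^{-2},\qquad \|w_\sigma\|_{L^4}\le C\alpha\Lambda,\qquad
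\|(1+\sigma|x|)^rg_\tau\|_{L^{4/3}}\le C\ell .
\end{equation}
Put $\xi_\tau=\sqrt\alpha\,\tau/\sigma\le2\sqrt\eps$, and define
\[
\rho_\tau^2=\frac{\tau^3}{\xi_\tau},\quad \beta_\tau=\tau\xi_\tau^{1/4},\quad
X_\tau=\frac1{\tau\rho_\tau^2}\sum_{f+n\ge3}\rho_\tau^f\beta_\tau^n\|W^{f,n}_\tau\|_\sigma,\quad
Y_\tau=\frac{\|W_\tau^{2,0}\|_\sigma}\tau .
\]
Initially $Y_\tau=0$ and $X_\tau\le C(\xi_\tau^{1/4}+\xi_\tau)\le C\eps^{1/8}$.

Apply Lemma \ref{step} with $y=\rho_\tau/8$, noting that $\rho_{\tau/2}=\rho_\tau/2$ and $G\le C\eps^{1/4}\rho_\tau$. In the linear part, the contribution of $W^{f,n}$ is multiplied by at most $8(\frac12+C\eps^{1/4})^f2^{-5n/4}$. For $f+n\ge3$ this is at most $0.9$, the worst case being $(f,n)=(2,1)$. Therefore, as long as $X_\tau+Y_\tau$ is small,
\begin{equation}\label{X}
X_{\tau/2}\le0.9\,X_\tau+C(X_\tau+Y_\tau)^2 .
\end{equation}

To bound $Y_\tau$, remove from a graph of $W^{2,0}_\tau$ the vertex that carries the external $\psi^+$. Since $W^{0,1}_\tau=0$, this gives the Schwinger--Dyson identity
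\[
W_\tau^{2,0}(x,x'')=\sum_{s,s',\nu}\int dx'\,dy\;w_{\sigma,ss'}(x-y)\,\gamma^\nu P_s\,g_\tau(x-x')\,W^{2,1}_{\tau,s'\nu}(x',x'';y).
\]
By H\"older's inequality in $x$ and \eqref{Lp}, $\|W^{2,0}_\tau\|_\sigma\le C\alpha\Lambda\ell\,\|W_\tau^{2,1}\|_\sigma$. Also $\|W_\tau^{2,1}\|_\sigma\le\xi_\tau^{-1/4}X_\tau\le\alpha^{-1/8}X_\tau$. Hence
\[
Y_\tau\le C\alpha^{7/8}\ell\,(\Lambda/M)\,X_\tau\le C\alpha^{1/4}X_\tau .
\]
Together with \eqref{X}, this yields $X_\tau\le C\eps^{1/8}\le1$ for all $\tau$, by induction. At $\tau=\sigma$ we obtain the first two bounds.

The kernel $W^{0,2}$ does not feed back into the iteration. Its increment at scale $\tau$ is at most $C\tau\rho_\tau^2\beta_\tau^{-2}=C\sigma^2\alpha^{-1}\xi_\tau^{1/2}$. Summing over $\tau$ gives the third bound.
\end{proof}

\subsection{The dressed boson propagator}

Write $V_\sigma^{0,2}=\frac12(B,H_\sigma B)$. At $k=0$, $\mu=0$, the kernel $\hat H_M$ is $\delta_{\nu\nu'}$ times a real symmetric $2\times2$ matrix $H$. Define
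\[
\Pi=H(1+\hat w_M(0)H)^{-1},\qquad M_1^2=M^2+\sum_{s,s'}\lambda_s\lambda_{s'}\Pi_{ss'} .
\]
By Proposition \ref{apriori}, $\alpha|\Pi|\le C\eps^{1/4}M^2$. Set
\begin{gather}
\tV_\sigma(\psi,B)=V_\sigma\big(\psi,(1-w_\sigma\Pi)B\big)-\tfrac12\big(B,\Pi(1-w_\sigma\Pi)B\big),\label{dress}\\
\hat w^*_\sigma=(1-\hat w_\sigma\Pi)^{-1}\hat w_\sigma=-\frac{\lambda_s\lambda_{s'}\,c_\sigma}{k^2+M^2-(M^2-M_1^2)c_\sigma}.\notag
\end{gather}
With $B'=(1-w_\sigma\Pi)B$, we have
\[
\tV_B=(1-\Pi w_\sigma)\big(V_B(B')-\Pi B\big),\qquad
\partial_\sigma w_\sigma^*=(1-w_\sigma\Pi)^{-1}(\partial_\sigma w_\sigma)(1-\Pi w_\sigma)^{-1}.
\]
Substituting in \eqref{bos} shows that $\tV_\sigma$ satisfies \eqref{flow} with $w^*_\sigma$ in place of $w_\sigma$. The boundary conditions are
\begin{equation}\label{bc}
\tV_\Lambda=(B,j)-\tfrac12(B,\Pi B),\qquad \tV_M^{0,2}=0\ \text{ at }k=0,\ \mu=0 .
\end{equation}
The second one follows from $(1-\Pi\hat w_M(0))H=\Pi$. The bounds of Proposition \ref{apriori} hold for $\tV_\sigma$, with an extra factor $C^n$.

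The lines $\sigma\partial_\sigma\hat g_\sigma$ and $\sigma\partial_\sigma\hat w^*_\sigma$ are supported in $|k|\le2\sigma$. Their derivatives of order $i$ are bounded by $C\sigma^{-1-i}$ and $C\alpha\sigma^{-2-i}$, and the same bounds hold for $\hat g_\sigma$ and $\hat w^*_\sigma$. The fermionic line vanishes for $|k|\le\sigma$. So does the bosonic one if $\sigma\ge2M$.

\subsection{Improved bounds}

Let $T_\sigma^{2,n}$, for $n\ge1$, be the chain $\psi^+\slashed B(g_\sigma\slashed B)^{n-1}\psi^-$, where $\slashed B=\sum_sB_{s,\nu}\gamma^\nu P_s$. Let $T_\sigma^{2,0}=0$. Let $T_\sigma^{4,n}$ be the sum of the tree graphs made of two chains joined by one line $w_\sigma^*$. Then $|T_\sigma^{2,n}|_\sigma\le C$ and $|T_\sigma^{4,n}|_\sigma\le C\alpha$. These kernels satisfy \eqref{flow} with only the tree terms built from the $T$'s. Put $\Delta^{f,n}=\tV^{f,n}-T^{f,n}$ for $f=2,4$.

\begin{proposition}\label{improved}
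Uniformly in $\sigma\in[M,\Lambda]$,
\begin{gather*}
|\tV_\sigma^{0,n}|_\sigma\le C\ell,\qquad |\Delta^{2,n}_\sigma|_\sigma\le C\alpha\ell,\qquad |(1-\cL)\tV_\sigma^{2,0}|_\sigma\le C\alpha,\\
|\Delta_\sigma^{4,n}|_\sigma\le C\alpha^2\ell,\qquad |\tV_\sigma^{f,n}|_\sigma\le C\alpha^2\quad(f\ge6).
\end{gather*}
Moreover $|\Pi|\le C\Lambda^2$ and $|M_1^2-M_*^2|\le C(\alpha\ell+|\zeta|)M^2$.
\end{proposition}

\begin{proof}
\emph{The hierarchy.} Let $x_{f,n}=\sup_\sigma|\tV_\sigma^{f,n}|_\sigma$, and write $|F|=\sup_\sigma|F_\sigma|_\sigma$ for the terms of the flow equation. The bounds on the lines give
\begin{equation}\label{hier}
\begin{split}
|\Fl^{f,n}|&\le C(x_{f+2,n}+\alpha x_{f,n+2}),\\
|\Ft^{f,n}|&\le C\sum\nolimits'x_{f_1,n_1}x_{f_2,n_2}+C\alpha\sum\nolimits''x_{f_1,n_1}x_{f_2,n_2}.
\end{split}
\end{equation}
The first sum is over $f_1+f_2=f+2$, $n_1+n_2=n$, $f_i\ge2$. The second is over $f_1+f_2=f$, $n_1+n_2=n+2$, $n_i\ge1$. Recall that $x_{0,1}=0$.

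We integrate \eqref{flow} with the measure $d\tau/\tau$ on $[\sigma,\Lambda]$. If $d<0$, the integral converges because $|F|_\sigma\le(\sigma/\tau)|F|_\tau$. If $d\ge0$, the part $(1-\cL)F$ converges by Lemma \ref{loc}.

By (S2), $\cL F$ is homogeneous of degree $d$, except for a constant when $(f,n)=(0,2)$. The integral of the homogeneous part costs at most a factor $C\ell$. For the tree term it costs only $C$, because $\cL\Ft=0$ at scales $\tau\ge2M$. The exceptional constant is integrated over $[M,\sigma]$ instead, using \eqref{bc}, and this costs $C$. Thus
\begin{equation}\label{int}
x_{f,n}\le C\,\mathbf 1_{(f,n)=(2,1)}+C\ell^{\,\mathbf 1_{d\ge0}}|\Fl^{f,n}|+C|\Ft^{f,n}| .
\end{equation}
The same inequality, without the first term, applies to the equations for $\Delta^{f,n}$.

\emph{Bounds up to logarithms.} Write $a\lesssim a'$ for $a\le C\ell^Ca'$. By \eqref{int} and Proposition \ref{apriori},
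\[
x_{0,2}\le C\ell(x_{2,2}+\alpha x_{0,4})+C\alpha x_{0,2}^2\le C\ell\alpha^{-1/4}+C\eps^{1/4}x_{0,2},
\]
so $x_{0,2}\lesssim\alpha^{-1/4}$. Put $y_{f,n}=\alpha^{n/4-(f-2)/8}x_{f,n}$. We now have $y_{f,n}\le C\alpha^{1/8}$ for all $(f,n)$. In these variables \eqref{hier} and \eqref{int} become
\begin{equation}\label{y}
y_{f,n}\lesssim\alpha^{1/4}\mathbf 1_{(f,n)=(2,1)}+\alpha^{1/4}y_{f+2,n}+\alpha^{1/2}y_{f,n+2}+\sum\nolimits'yy+\alpha^{1/4}\sum\nolimits''yy .
\end{equation}
Define
\[
x^*_{0,1}=0,\qquad x^*_{0,n}=1\ \ (n\ge2),\qquad x^*_{2,0}=\alpha,\qquad x^*_{f,n}=\alpha^{f/2-1}\ \text{ otherwise},
\]
and let $y^*$ be the rescaled values. Then $y^*\le\alpha^{1/8}$. The right sides of \eqref{hier}, evaluated at $x^*$, are at most $Cx^*_{f,n}$. Therefore \eqref{y} gives, by induction on $i\ge1$,
\[
y_{f,n}\lesssim y^*_{f,n}+\alpha^{i/8}\qquad\text{for all }(f,n).
\]
Each such bound involves finitely many kernels and needs no further smallness of $\eps$. Taking $i$ large, we obtain
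\begin{equation}\label{rough}
x_{f,n}\lesssim x^*_{f,n}.
\end{equation}

\emph{Counting the logarithms.} Let $x'_{f,n}=\sup_\sigma|\Delta_\sigma^{f,n}|_\sigma$. Every term in the equation for $\Delta^{2,n}$ contains a bosonic line, a kernel with $f=4$, a factor $\tV^{2,0}$, or a factor $\Delta^{2,n'}$ with $n'<n$. By \eqref{rough} and induction on $n$, $x'_{2,n}\lesssim\alpha$.

The terms in the equation for $\Delta^{4,n}$ are bounded by constants times
\begin{equation}\label{list}
x_{6,n},\qquad \alpha x_{4,n+2},\qquad x'_{2,\cdot}\,x_{4,\cdot},\qquad \alpha x'_{2,\cdot},\qquad \alpha x_{0,\cdot}\,x_{4,\cdot},\qquad x'_{4,n'}\ \ (n'<n).
\end{equation}
So $x'_{4,n}\lesssim\alpha^2$. It follows that $x_{2,n}\le C$ and $x_{4,n}\le C\alpha$.

Now \eqref{int} gives $x_{0,n}\le C\ell$. It also gives $x_{6,n}\le C\alpha^2+C\sum_{n'<n}x_{6,n'}$, hence $x_{6,n}\le C\alpha^2$. For $f\ge8$ the claim follows from \eqref{rough}.

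Return to the equation for $\Delta^{2,n}$. Its loop terms are $O(\alpha)$, and its tree terms are at most $C\alpha\ell+C\sum_{n'<n}x'_{2,n'}$. Hence $x'_{2,n}\le C\alpha\ell$. Then \eqref{list}, where $d<0$, gives $x'_{4,n}\le C\alpha^2\ell$. For $(f,n)=(2,0)$ the whole right side of the flow equation is $O(\alpha)$, and Lemma \ref{loc} gives the bound on $(1-\cL)\tV^{2,0}$.

\emph{The mass shift.} Integrate the equation for $\tV^{0,2}$ at the origin over $[M,\Lambda]$, and use \eqref{bc}. The fermionic loop of $T^{2,2}$ integrates to the one-loop polarization $-\frac12\mathrm{Tr}(g_M\slashed Bg_M\slashed B)$. The angular average of $\slashed k\gamma^\nu\slashed k$ is $-\frac12k^2\gamma^\nu$, so its contribution to $\Pi_{ss'}$ is
\[
-\delta_{ss'}Z_s^{-2}\int\frac{d^4k}{(2\pi)^4}\frac{(\chi_\Lambda-\chi_M)^2}{k^2}=-\delta_{ss'}b_\chi\Lambda^2+O(M^2+|\zeta|\Lambda^2).
\]
The other loop terms at scale $\tau$ are $O(\alpha\ell\tau^2)$. The tree term is $O(\alpha\ell^2M^2)$ and vanishes for $\tau\ge2M$. Together they contribute $O(\alpha\ell\Lambda^2)$. Contracting with $\lambda_s\lambda_{s'}$ and comparing with \eqref{Mstar} finishes the proof.
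\end{proof}

\subsection{The lower scales and the bare constants}\label{IR}

From now on we keep only terms that contain $\psi$ and are at most linear in $B$. We take $B$ with momenta at most $2M$. Let $\sigma_h=2^hM$, and define $h^\star\le0$ by $4m\le\sigma_{h^\star}<8m$.

In general the two-point function in an external field equals $g+gWg$, where $W$ is the quadratic kernel of the fully integrated potential. Since $g_M$ vanishes for $|k|\le M$, at such momenta we may compute it with the covariance $\chi_M\D_0^{-1}$ and the potential $V_M$. Move the term $(\psi^+,(\D_0-\D)\psi^-)$ from the potential to the Gaussian weight. The covariance becomes
\[
\hat g^{\le0}=\chi_M\big[\D_0-\chi_M(\D_0-\D)\big]^{-1},
\]
which equals $\D^{-1}$ for $|k|\le M$. The potential becomes $(B,j)+U_0$, where
\begin{equation}\label{U0}
U_0=\tV_M\big(\psi,(1+\zeta^B)B\big)-(\psi^+,(\D_0-\D)\psi^-)-(B,j).
\end{equation}
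The real $2\times2$ matrix $\zeta^B$ is a further parameter, which we include in $\zeta$. By \eqref{dress}, the new field $B$ is related to $J$ by
\begin{equation}\label{Xi}
\hat B(k)=\Xi(k)\hat J(k),\qquad \Xi(k)=(1+\zeta^B)^{-1}(1-\hat w_M(k)\Pi)^{-1}Z^J .
\end{equation}
We choose $Z^J$ so that $\Xi(0)=(1,1)$. Then $|\Xi(k)-\Xi(0)|\le C\eps k^2/M^2$ for $|k|\le M$.

For $h<0$ let $\hat g^{\le h}=\chi_{\sigma_h}\D^{-1}$, and for $h\le0$ let $g^h=g^{\le h}-g^{\le h-1}$. The integration of $g^h$ leaves $(B,j)$ invariant, up to discarded terms. It maps $(B,j)+U$ to $(B,j)+\mathsf L_hU+\mathsf N_h(U)$, where
\[
\mathsf L_hU=\cE_{g^h}U+\cE^T_{g^h}\big((B,j);U\big)
\]
and $\mathsf N_h$ is at least quadratic in $U$. Let $U^{(2)}$ and $U^{(\ge4)}$ be the parts of $U$ with $f=2$ and $f\ge4$. The fields at scale $h$ have momenta at most $2\sigma_h$. We may therefore define $U_{h-1}$ as $\mathsf L_hU_h+\mathsf N_h(U_h)$, with $S_{\sigma_{h-1}}$ applied to its quadratic part.

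With a large constant $A$ and a small constant $\theta$, put
\[
\|U\|_{(h)}=\sup_{|\mu|\le\sigma_h/4}\ \sum_{f\ge2,\ n\le1}A^{f-2}(\theta/\ell)^n\sigma_h^{-d}\,\|U^{f,n}\|_{\sigma_h},
\]
where the kernel norms are taken at fixed $\mu$.

\begin{proposition}\label{lower}
There is a real $\zeta$ with $|\zeta|\le C\alpha\ell$ such that
\[
\|U_h\|_{(h)}\le C\alpha2^{3h/2}\quad(h^\star\le h\le0),\qquad
\|\mathsf N_h(U_h)\|_{(h-1)}\le C\alpha^22^{3h}\quad(h^\star<h\le0).
\]
\end{proposition}

\begin{proof}
\emph{The initial potential.} Multiply the kernels of $U_0$ with $f\le10$ by $\chi_{2M}$ on every leg; this is harmless. They depend on at most $40$ real momentum variables. So $|\cdot|_M$ with $r=K+50$ controls $M^{-d}\|\cdot\|_M$ with $r=K+4$, and Proposition \ref{improved} applies to them. For $f\ge12$, Proposition \ref{apriori} gives a total contribution at most $C\sum_{f\ge12}A^{f-2}\alpha^{(f-2)/4-1/8}\le C\alpha^2$.

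Let $E_1$ be $(1-\cL)U_0^{(2)}$, with the same cutoffs. For all $|\zeta|\le\zeta_0$ we obtain
\[
\|E_1\|_{(0)}+\|U_0^{(\ge4)}\|_{(0)}\le\eta:=C(A)\,\alpha .
\]

\emph{One step.} Apply Lemma \ref{step} with field weight $\rho=A\sigma_h^{3/2}$, output weight $2^{-3/2}\rho$ and $y=\rho/8$. Here $G\le C\sigma_h^{3/2}$ and $\|g^h\|_{\sigma_h}\le C/\sigma_h$.

The map $\cE_{g^h}$ multiplies the norm of the terms with $f\ge4$ by at most $16(2^{-3/2}+C/A)^4$. The quadratic part it generates from them is at most $CA^{-2}\|U\|_{(h)}$. The term with $(B,j)$ is at most $C\theta\|U\|_{(h)}$. Finally $\|\mathsf N_h(U)\|_{(h-1)}\le C\|U\|_{(h)}^2$.

Let $E_h=(\mathsf L_hU_h+\mathsf N_h(U_h))^{(2)}-U_h^{(2)}$. We have shown that
\begin{equation}\label{one}
\|U^{(\ge4)}_{h-1}\|_{(h-1)}\le(\tfrac14+c_0)\|U_h\|_{(h)},\qquad \|E_h\|_{(h-1)}\le c_0\|U_h\|_{(h)},
\end{equation}
where $c_0=C(A^{-1}+\theta+\|U_h\|_{(h)})$ and $C$ does not depend on $A,\theta$.

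\emph{The local terms.} Take as unknowns $\zeta$, with $|\zeta|\le C'\alpha\ell$, and real local quadratic terms $\Theta_h$ in the range of $\cL$, for $h^\star\le h\le0$, with $\|S_{\sigma_h}\Theta_h\|_{(h)}\le\eta2^{3h/2}$. They range over a compact convex set of finite dimension. Run the iteration with the quadratic part defined by
\[
U_h^{(2)}=S_{\sigma_h}\Big(\Theta_h+\sum_{h<i\le1}(1-\cL)E_i\Big).
\]
Suppose $\|U_i\|_{(i)}\le C''\eta2^{3i/2}$ for $h\le i\le 0$. The sum $\sum_{i\ge h}2^{2(h-i)}2^{3i/2}$ is at most $C2^{3h/2}$. So Lemma \ref{loc} and \eqref{one} give
\[
\|U_{h-1}\|_{(h-1)}\le\big(2^{-1/2}C''+C+Cc_0C''\big)\,\eta\,2^{3(h-1)/2}.
\]
The induction closes if $C''$ is large and $c_0$ is small. We ensure this by choosing $A$ and $\theta$ first, and then $\eps_0$.

Now define new unknowns. Replace $\Theta_h$ by $-\sum_{h^\star<i\le h}\cL E_i$, whose norm is at most $Cc_0C''\eta2^{3h/2}\le\eta2^{3h/2}$. By \eqref{U0}, the condition $\cL U_0=\Theta_0$ reads
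\[
\D_0-\D=\cL\Delta_M^{2,0}-\Theta_0^{2,0},\qquad
(\zeta^BB,j)=\Theta_0^{2,1}-\cL\Delta_M^{2,1}\big((1+\zeta^B)B\big).
\]
Let the right sides define the new $\zeta$. They are bounded by $C\alpha\ell$, with $C$ independent of $C'$.

For $C'$ large we have a continuous map of the convex set into itself, and Brouwer's theorem gives a fixed point. There $\cL U_0=\Theta_0$ and $\Theta_{h-1}=\Theta_h+\cL E_h$, so the sequence $U_h$ is the true flow.
\end{proof}

\subsection{The lowest scale and the infinite volume limit}\label{vol}

Set $\mu=m$. As $m\ge\sigma_{h^\star}/8$, the covariance $g^{\le h^\star}$ obeys the bounds of a single slice, and we integrate it in one step. Let $u_0$ and $u_1$ be the Fourier kernels with $(f,n)=(2,0)$ and $(2,1)$ of the resulting potential $U_{\mathrm{fin}}$. By Proposition \ref{lower}, for $i\le K+4$,
\begin{equation}\label{u}
m^{i-1}|\partial^iu_0|\le C\alpha(m/M)^{3/2},\qquad m^i|\partial^iu_1|\le C\alpha\ell\,(m/M)^{3/2}.
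\end{equation}
At momenta at most $m$ we have $\hat S=\D^{-1}+\D^{-1}u_0\D^{-1}$. The amputated derivative of the two-point function in $B_{s,\nu}$ is
\begin{equation}\label{Gs}
\Gamma^\nu_s(p',p)=(1+u_0\D^{-1})^{-1}(p')\,\big(\gamma^\nu P_s+u^\nu_{1,s}(p',p)\big)\,(1+\D^{-1}u_0)^{-1}(p),
\end{equation}
and $\hat\Gamma^\nu=\sum_s\Gamma_s^\nu\,\Xi_s(p'-p)$. Since $\alpha\ell(m/M)^{3/2}\le C(m/\Lambda)^{3/2}$, this proves \eqref{cond}.

It remains to identify these quantities with limits on the torus. Fix all parameters. Describe a finite volume potential by kernels on $\mathbb R^4$ evaluated on periodic fields, with one point integrated over the torus. The periodized propagator $g_L$ on a tree line of \eqref{BBF} can be unfolded and replaced by $g$, and the same holds for $w$. So each integration step is given by the same series as before, with $g_L$ in the determinants only.

As $L\to\infty$, $g_L\to g$ pointwise, and its squared Gram constant, a Riemann sum, converges. By dominated convergence, if the input of a step converges in norm, so does its output. The construction uses finitely many steps: those of Proposition \ref{apriori} with $\sigma=M$, and those above. The operations between them are exact on the torus and continuous in our norms. Hence, for large $L$, all the series converge, the partition function is nonzero, and the correlations converge to those constructed here.

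For larger external momenta, shift $\psi$ and $B$ in $V_M$ by spectator fields. Since the number of steps is finite, these fields can be carried along with a sufficiently small weight, and the same argument gives the limit.

\section{Evaluation of the anomalous gyromagnetic factor}\label{s4}

Use the variables $\bar p=(p'+p)/2$ and $k=p'-p$. For a vertex $X^\nu(\bar p,k)$, let
\[
\cM[X](z)=2z\,\epsilon_{abc}\tr[\gamma^5(1+\gamma^0)\partial_{k_a}X^b\gamma^c]+2\tr[\gamma^aX^a]-6\tr[(1+\gamma^0)X^0],
\]
evaluated at $\bar p=p_z$, $k=0$, $\mu=m$. Then $\mathcal A=\cM[\hat\Gamma]/(6\tr[(1+\gamma^0)\hat\Gamma^0])$. We use the seminorm
\[
[X]=\max_{j\le K}\ m^j\,\big|\cM[X]^{(j)}(0)\big|,
\]
with a maximum over $s$ if $X$ carries a chirality index.

If $X$ satisfies (S1), then $X^\nu(0,0)$ is a combination of $\gamma^\nu P_\pm$, and $\cM$ annihilates these matrices. In particular, $[X]=0$ if such an $X$ is independent of $\bar p$ and even in $k$. In general,
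\begin{equation}\label{crit}
[X]\le Cm|\partial X(0,0)|+C\sum_{j=2}^Km^j\big(|\partial_{\bar p}^jX(0,0)|+|\partial_{\bar p}^{j-1}\partial_kX(0,0)|\big).
\end{equation}
If $X$ also satisfies (S2), then $\partial X(0,0)$ is odd in $\mu$. Hence, for $4m\le\sigma$,
\begin{equation}\label{gain}
[X]\le C(m/\sigma)^2|X|_\sigma .
\end{equation}

\subsection{Absence of infrared logarithms}

For a potential $N$ at scale $h$, let $\bar N=\cE_{g^{\le h}}N$, and define the vertex
\[
\mathsf K_hN=\bar N^{2,1}+\bar N^{4,0}\circ(g^{\le h}\slashed Bg^{\le h}).
\]
The second term means that two legs of $\bar N^{4,0}$ are contracted with the indicated covariance. Let $\|N\|_{(h)}^\circ$ be the norm $\|N\|_{(h)}$ with $\theta/\ell$ replaced by $1$.

\begin{lemma}\label{nolog}
If $N$ is symmetric and $h^\star\le h\le0$, then $[\mathsf K_hN]\le C(m/\sigma_h)^2\|N\|^\circ_{(h)}$.
\end{lemma}

\begin{proof}
By scaling take $\sigma_h=1$ and $\|N\|^\circ_{(h)}=1$. Write $g=g^{\le h}$ and take $\mu$ real. We have
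\[
|\partial_\mu^{i'}\partial^i\hat g(q)|\le C(|q|+|\mu|)^{-1-i-i'}\,\mathbf 1_{|q|\le2}.
\]
In particular $\partial_\mu\hat g$ is bounded in $L^1$. By Lemma \ref{step}, $\bar N^{2,1}$ and $\bar N^{4,0}$ are bounded in the weighted norm. So are their $\mu$-derivatives for $|\mu|\le1/8$, by Cauchy's estimate in the covariance and in the mass dependence of $N$. Thus \eqref{crit} and (S2) give $[\bar N^{2,1}]\le Cm^2$.

The second term is an integral over $q$ of the quartic kernel, contracted with
\[
Y^\nu(q,k)=\hat g(q+k/2)\,\gamma^\nu P_s\,\hat g(q-k/2).
\]
The derivatives in \eqref{crit} contain at most one $\partial_k$. They give integrands $O(|q|^{-3})$, so they are bounded. This settles the case $m\ge1/8$.

For $m<1/8$, let $\mathcal C$ be the value of the quartic kernel at zero momenta and $\mu=0$. At $\bar p=k=0$, the kernel minus $\mathcal C$ is $O(|q|+|\mu|)$. For this difference, one derivative in $\mu$ and one in $(\bar p,k)$ still give an integrand $O(|q|^{-3})$. By (S2) and \eqref{crit}, its contribution is $O(m^2)$.

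The contribution of $\mathcal C$ does not depend on $\bar p$. Only its first derivative at $k=0$ can therefore matter. Regard $\mathcal C$ as a linear map on $4\times4$ matrices. It commutes with $\mathrm{Spin}(4)$. By (S3),
\[
\mathcal C(e^{i\phi\gamma^5}Ye^{i\phi\gamma^5})=e^{-i\phi\gamma^5}\mathcal C(Y)e^{-i\phi\gamma^5}.
\]
So $\mathcal C$ maps matrices of the form $P_\pm YP_\pm$ to matrices of the form $P_\mp Y'P_\mp$. These two spaces carry the representations $(0,0)\oplus(1,0)$ and $(0,0)\oplus(0,1)$, in some order. By Schur's lemma, $\mathcal C$ maps every matrix commuting with $\gamma^5$ to a combination of $P_\pm$.

The matrix $\int d^4q\,\partial_{k_{\nu'}}Y^\nu(q,0)$ commutes with $\gamma^5$, by covariance under the rotation $-1$. Its image is then a combination of $\delta_{\nu\nu'}P_\pm$. This vanishes when contracted with $\epsilon_{abc}$.
\end{proof}

\subsection{Reduction to the triangle graph}

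For covariances $g$ and $w$, the triangle graph is
\[
\triangle^\nu_s(g,w)=\sum_{s',s'',\nu'}\int\dq\,\hat w_{s's''}(\bar p-q)\,\gamma^{\nu'}P_{s'}\,\hat g(q+\tfrac k2)\,\gamma^\nu P_s\,\hat g(q-\tfrac k2)\,\gamma^{\nu'}P_{s''}.
\]

\begin{lemma}\label{red}
With $\tilde g=g_M+g^{\le0}$, we have $[\Gamma_s-\triangle_s(\tilde g,w^*_M)]\le C\alpha^2\ell\,m^2/M^2$.
\end{lemma}

\begin{proof}
\emph{Scales above $M$.} Put $\triangle_\sigma=\triangle(g_\sigma,w^*_\sigma)$. Since $|\sigma\partial_\sigma\triangle_\sigma|_\sigma\le C\alpha$, \eqref{gain} gives $[\triangle_\sigma]\le C\alpha m^2/\sigma^2$.

Consider the flow equation for $\tV^{2,1}$ near zero momenta. In the loop terms replace $\tV^{4,1}$ and $\tV^{2,3}$ by $T^{4,1}$ and $T^{2,3}$. By Proposition \ref{improved} and \eqref{gain}, the error has seminorm at most $C\alpha^2\ell m^2/\sigma^2$. The resulting graphs are of four kinds:
\begin{itemize}
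\item triangles, which add up to $-\sigma\partial_\sigma\triangle_\sigma$;
\item graphs with a line $g_\sigma$ at an external momentum, which vanish near the origin;
\item graphs with a closed fermion loop having one vertex, which vanish by (S1);
\item graphs with a closed fermion loop containing $B$, which do not depend on $\bar p$ and are even in $k$.
\end{itemize}
Only the triangles contribute to the seminorm.

The fermionic tree terms vanish near the origin. The bosonic tree term is $\tV^{2,1}$ times a covariant tensor built from $\partial_\sigma w^*_\sigma$ and $\tV^{0,2}$. This tensor is even in $k$. At $k=0$ it is $\delta_{\nu\nu'}$ times a $2\times2$ matrix of size $O(\alpha\ell)$, which vanishes for $\sigma\ge2M$. So this term has seminorm at most $C\alpha\ell\,[\tV_\sigma^{2,1}]\,\mathbf 1_{\sigma\le2M}$. Gronwall's inequality now gives
\begin{equation}\label{hard}
[\tV_M^{2,1}-\triangle_M]\le C\alpha^2\ell\,m^2/M^2 .
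\end{equation}

\emph{Scales below $M$.} Let $\mathsf L_{\le h}$ be defined as $\mathsf L_h$, with covariance $g^{\le h}$. By the addition rule for covariances, $\mathsf L_{\le h}=\mathsf L_{\le h-1}\mathsf L_h$. Thus, at external momenta at most $m$,
\[
U_{\mathrm{fin}}=\mathsf L_{\le0}U_0+\sum_{h^\star<h\le0}\mathsf L_{\le h-1}\mathsf N_h(U_h)+\mathsf N_{\mathrm{fin}},
\]
where $\mathsf N_{\mathrm{fin}}$ is the nonlinear part of the last step.

Expand \eqref{Gs} to first order in $u_0,u_1$. By \eqref{u}, the remainder has seminorm at most $C\alpha^2\ell(m/M)^3$. The contribution of $\mathsf N_{\mathrm{fin}}$ obeys the same bound. The first order part is
\[
u_1-u_0\D^{-1}\gamma^\nu P_s-\gamma^\nu P_s\D^{-1}u_0 .
\]
On $\mathsf L_{\le h}N$, the two subtractions cancel the terms in which $(B,j)$ is attached to $N$ by a single line. What is left is $\mathsf K_hN$. By Lemma \ref{nolog} and Proposition \ref{lower},
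\[
[\Gamma-\mathsf K_0U_0]\le C\alpha^2\ell\frac{m^3}{M^3}+C\ell\sum_{h\le0}\frac{m^2}{\sigma_h^2}\,\alpha^22^{3h}\le C\alpha^2\ell\frac{m^2}{M^2}.
\]

It remains to compute $\mathsf K_0U_0$. The kernel $U_0^{2,0}$ does not enter. By \eqref{hard} and $|\zeta|\le C\alpha\ell$, the kernel $U_0^{2,1}$ contributes $\triangle_M$, up to the allowed error. As in the first part of the proof of Proposition \ref{lower},
\[
\|U_0^{(\ge4)}-T_M^{4,0}-T_M^{4,1}\|^\circ_{(0)}\le C\alpha^2\ell,
\]
with the same cutoffs on the legs, and Lemma \ref{nolog} applies to this difference. Finally, $\mathsf K_0(T_M^{4,0}+T_M^{4,1})$ consists of the four kinds of graphs listed above. Its triangles are those with one or two lines $g^{\le0}$. Together with $\triangle_M$ they form $\triangle(\tilde g,w_M^*)$.
\end{proof}

\subsection{Evaluation of the triangle graph}

Let $\triangle_\infty$ be the triangle with propagators $\D^{-1}$ and $-\lambda_s\lambda_{s'}/(k^2+M_1^2)$, summed over the chirality of $B$. We define $\cM[\triangle_\infty]$ by integrating over $|q|\le R$ and letting $R\to\infty$.

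Compare its integrand with that of $\sum_s\triangle_s(\tilde g,w_M^*)$, near $\bar p=k=0$. They agree for $|q|<M$. For $|q|\ge M$, the derivatives of order $i$ in $(\bar p,k,\mu)$ of their difference are bounded by
\[
C\alpha\,(|\zeta|+\mathbf 1_{|q|\ge\Lambda})\,|q|^{-4-i}.
\]
The average over each sphere in $q$ satisfies (S1) and (S2). By \eqref{crit}, its seminorm gains a factor $m^2/|q|^2$. Integrating in $q$,
\begin{equation}\label{cut}
\Big[\sum_s\triangle_s(\tilde g,w^*_M)-\triangle_\infty\Big]\le C\alpha\frac{m^2}{M^2}\Big(\alpha\ell+\frac{M^2}{\Lambda^2}\Big).
\end{equation}

The remaining computation is that of \cite[Section 4.6]{MB}, which we repeat for completeness. Put $q_\pm=q\pm k/2$. The Dirac numerator of $\triangle_\infty$ is
\[
-\lambda^2\big[(1+\kappa^2)(2\slashed q_-\gamma^\nu\slashed q_+-2m^2\gamma^\nu)-8im(1-\kappa^2)q^\nu\big],
\]
plus a term equal to $\gamma^5$ times a multiple of $\slashed q_-\gamma^\nu\slashed q_+-m^2\gamma^\nu$, which $\cM$ annihilates. The denominator is even in $k$. The traces give
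\[
\cM[\slashed q_-\gamma^\nu\slashed q_+]=-48(zq_0+q_0^2-\mathbf q^2/3),\qquad \cM[q^\nu]=-24q_0 .
\]
Therefore $\mathcal A_1=\cM[\triangle_\infty]/24$ equals
\[
\mathcal A_1(z)=4\lambda^2\int\dq\,\frac{(1+\kappa^2)(zq_0+q_0^2-\mathbf q^2/3)+2im(\kappa^2-1)q_0}{((q-p_z)^2+M_1^2)\,(q^2+m^2)^2}.
\]
Introduce a Feynman parameter $x$ and shift $q\to q+(1-x)p_z$. The integrand is $O(|q|^{-4})$, so the shift produces no boundary term as $R\to\infty$. After the shift, $q_0^2-\mathbf q^2/3$ and the odd terms average to zero. We obtain
\begin{equation}\label{A1}
\mathcal A_1(z)=\frac{\lambda^2}{4\pi^2}\int_0^1dx\,x(1-x)\,\frac{(1+\kappa^2)(2-x)z^2+2im(\kappa^2-1)z}{(1-x)M_1^2+xm^2+x(1-x)z^2}.
\end{equation}
For $|z|\le M_1/2$ the real part of the denominator is at least $\frac34(1-x)M_1^2$. So $\mathcal A_1$ is analytic in this disc, and
\begin{equation}\label{A1b}
|\mathcal A_1(z)|\le C\alpha\,\frac{|z|^2+m|z|}{M^2},\qquad \mathcal A_1(im)=\gyr_1(m,M_1).
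\end{equation}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

The existence of the limit and \eqref{cond} were proved in Section \ref{vol}. Since $\Xi(k)=(1,1)+O(k^2)$, we may replace $\hat\Gamma$ by $\sum_s\Gamma_s$ in $\mathcal A$. By Lemma \ref{red} and \eqref{cut}, for $j\le K$,
\[
m^j\Big|\tfrac1{24}\cM[\hat\Gamma]^{(j)}(0)-\mathcal A_1^{(j)}(0)\Big|\le C\alpha\frac{m^2}{M^2}\Big(\alpha\ell+\frac{M^2}{\Lambda^2}\Big).
\]
By \eqref{A1b}, $m^j|\mathcal A_1^{(j)}(0)|\le C\alpha m^2/M^2$. By \eqref{u} and \eqref{Gs}, the denominator of $\mathcal A$ is $24+O(\alpha\ell)$, and its $j$-th derivative is $O(\alpha\ell m^{-j})$ for $1\le j\le K$. So the last display also holds with $\mathcal A$ in place of $\cM[\hat\Gamma]/24$.

By \eqref{A1b} and Cauchy's estimate, the Taylor polynomial of $\mathcal A_1$ of degree $K$ at $z=im$ differs from $\gyr_1(m,M_1)$ by at most $C\alpha(m/M)^{K+1}$. Finally, \eqref{a1} gives $|\partial\gyr_1/\partial M^2|\le C\alpha m^2/M^4$. Propositions \ref{improved} and \ref{lower} give $|M_1^2-M_*^2|\le C\alpha\ell M^2$. This proves \eqref{mainbound}.

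For the corollary, put $\varrho=m^2/M^2$ and use in \eqref{a1} the identity
\[
\frac{1-x}{1-x+\varrho x^2}=1-\frac{\varrho x^2}{1-x+\varrho x^2}.
\]
The result is
\begin{equation}\label{a1exp}
\gyr_1(m,M)=\frac{\lambda^2\varrho}{4\pi^2}\Big[\frac{1-5\kappa^2}3-(1-3\kappa^2)\,\varrho\log\frac1\varrho+O\big((1+\kappa^2)\varrho\big)\Big].
\end{equation}
Replacing $M$ by $M_*$ multiplies the leading term by $1/(1-t)$. Now \eqref{new} follows from \eqref{mainbound}. \qed

\end{document}
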